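\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}

\title[Large Free Semigroups via the Open Bruhat Cell]{Large free semigroups in discrete subgroups of Lie groups via the open Bruhat cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

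\begin{document}

\begin{abstract}
Let $\Gamma$ be a Zariski dense discrete subgroup of a connected algebraic semisimple real Lie group $G$ without compact factors. Skenderi proved that the critical exponent of $\Gamma$ is approximated by those of its finitely generated, free, Zariski dense, $P$-Anosov subsemigroups. We give a short proof of this theorem. It is based on an explicit semigroup in the open Bruhat cell, finitely many two-sided translates of which cover $G$. The only dynamical input is the existence of one loxodromic element in $\Gamma$. Limit sets, the limit cone and the growth indicator function are not used.

The lower semicontinuity of the critical exponent at $\Gamma$ in the Chabauty topology follows in a few more lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Statement of the Main Result}
Throughout, $G$ is a connected algebraic semisimple real Lie group with finite center and no compact factors. We write $\kappa$ for its Cartan projection, so that $\|\kappa(g)\|$ is the distance by which $g$ moves the basepoint of the symmetric space. The \emph{critical exponent} of an infinite subset $\Lambda$ of a discrete subgroup of $G$ is
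\[
\delta(\Lambda) := \limsup_{R\to\infty} \frac1R \log \#\{g\in\Lambda : \|\kappa(g)\|\le R\}.
\]
It is also the abscissa of convergence of the series $\sum_{g\in\Lambda}e^{-s\|\kappa(g)\|}$.

When $G$ has property (T), theorems of Corlette \cite{Cor} and Leuzinger \cite{Leu} keep the critical exponents of discrete subgroups of infinite covolume a definite distance below that of a lattice. Semigroups behave differently. Free subsemigroups of almost full growth were constructed by Mercat \cite{Me} in hyperbolic spaces and by Yang \cite{Y} in groups with a contracting element. Skenderi \cite{S1}, following Bishop--Jones \cite{BJ}, constructed them in convergence groups with an expanding coarse-cocycle. Related constructions were given for Anosov representations by Ledrappier--Lessa \cite{LL} and Jiao--Li--Pan--Xu \cite{JLPX}, and for affine iterated function systems by Morris--Sert \cite{MS}.

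The case of an arbitrary Zariski dense discrete subgroup was settled by Skenderi in \cite{S2}. Our aim is to give a short, self-contained proof of his theorem. The notation is explained in Section \ref{prelim}.

\begin{thm}[Skenderi, Theorem 1.3 of \cite{S2}]\label{main}
Let $\Gamma<G$ be discrete and Zariski dense. There is $\epsilon_0>0$ such that, whenever $0<\delta<\delta(\Gamma)$, $0<\epsilon<\epsilon_0$ and $B\ge1$, some finite set $S\subset\Gamma$ freely generates a semigroup $\Omega=\bigcup_{k\ge1}S^k$ for which:
\begin{itemize}
\item[(1)] all elements of $\Omega$ are $\epsilon$-contracting;
\item[(2)] $\Omega$ is Zariski dense in $G$;
\item[(3)] $\delta(\Omega)\ge\delta$;
\item[(4)] $\min_{\alpha\in\Delta}\alpha(\kappa(g))\ge B|g|_S$ for all $g\in\Omega$, where $|g|_S$ is the word length. In particular, $\Omega$ is $P$-Anosov in the sense of Kassel--Potrie \cite{KP}.
\end{itemize}
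\end{thm}

Item (1) is slightly stronger than in \cite{S2}, where each element is $\epsilon$-contracting or $2\epsilon$-contracting.

\subsection{Ideas of the Proof}
The argument of \cite{S2} looks for generators among elements of $\Gamma$ that are already very regular. To find enough of them it uses Benoist's theorem on the limit cone \cite{B2} and Quint's concavity theorem for the growth indicator function \cite{Q}. It then localizes near a pair of limit points, compares two kinds of shadows, and obtains Zariski density from further results of Benoist and Tits.

Here we instead make \emph{every} element of $\Gamma$ regular by a bounded modification. Let $T_r$ consist of the products $uzv\in N^-\cdot MA\cdot N$ in which $u$ and $v$ are close to the identity and $z$ lies deep in the positive chamber, to a degree measured by $r$. The proof has four steps.
\begin{enumerate}
\item Multiplying two such products shows that $T_r$ is a semigroup. For small $r$, items (1) and (4) of the theorem hold for any finite set $S\subset T_r$.
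\item After conjugating $\Gamma$, we have $G=ET_rE$ for a finite set $E\subset\Gamma$. So $\Gamma\cap T_r$ is Zariski dense and has the same critical exponent as $\Gamma$.
\item If $sT_r$ meets $s'T_r$, and $s,s'\in T_r$ have nearly the same $A$-component, then $s^{-1}s'$ is bounded. Discreteness and the pigeonhole principle then give free generating sets of almost full size.
\item Replacing one generator by a prefix code brings prescribed elements into the group generated, without destroying freeness. This gives Zariski density.
\end{enumerate}

Several of these ideas have a history. Correcting all elements of a group by a finite set is the idea of Abels--Margulis--Soifer \cite{AMS}, and step (2) is a variant of their theorem, which we prove directly. The semigroup $T_r$ plays the role of Benoist's Schottky semigroups \cite{B1}, \cite{B2}. Sorting elements by Cartan projection and then using discreteness to bound coincidences goes back to Quint's generic product \cite{Q}. Passing to a separated set of generators is common to \cite{BJ}, \cite{Me}, \cite{Y} and \cite{S2}. The open Bruhat cell also appears in Section 7 of \cite{S2}, on a suggestion of Fr\k{a}czyk, where it is used to estimate Cartan projections of products. The simplification offered here comes from carrying out the whole construction in that cell, which makes the search for a regular direction unnecessary, and from step (4).

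\subsection{Applications}
The set $S$ can be chosen so that the group it generates contains any given finite subset of $\Gamma$ (Remark \ref{generate}). Thus, if $\Gamma$ is finitely generated, $S$ can be chosen to generate $\Gamma$ as a group.

The conditions that we impose on the generators are open. This gives the semicontinuity theorem of \cite[Theorem 1.4]{S2}, without assuming that the approximating groups are Zariski dense.

\begin{thm}\label{lsc}
If discrete subgroups $\Gamma_n<G$ converge in the Chabauty topology to a Zariski dense discrete subgroup $\Gamma$, then $\liminf_{n\to\infty}\delta(\Gamma_n)\ge\delta(\Gamma)$.
\end{thm}

\subsection{Outline of the Paper}
Section \ref{prelim} fixes notation and lists the standard facts that we use. Sections \ref{semigroup}, \ref{cover} and \ref{shadows} carry out the first three steps. Section \ref{proof} carries out the fourth and proves Theorem \ref{main}. Theorem \ref{lsc} is proved in Section \ref{lscsection}.

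\section{Preliminaries on Semisimple Lie Groups}\label{prelim}

\subsection{Structure theory}
General references are \cite{Kn}, \cite{Bo} and \cite{BQ}. Fix a maximal compact subgroup $K$, a Cartan subspace $\fa$, and a set $\Delta$ of simple restricted roots, with closed positive chamber $\fa^+$. Let $A=\exp\fa$ and let $M$ be the centralizer of $\fa$ in $K$. Let $\fn$ and $\fn^-$ be the sums of the positive and of the negative root spaces. Put
\[
N=\exp\fn,\qquad N^-=\exp\fn^-,\qquad P=MAN,\qquad P^-=MAN^-.
\]
The Killing form and the Cartan involution define an inner product on $\fg$. It is $\Ad(K)$-invariant and makes the root spaces orthogonal.

The \emph{Cartan projection} $\kappa:G\to\fa^+$ is defined by $g\in K\exp(\kappa(g))K$. It satisfies
\begin{equation}\label{cartan}
\|\kappa(g_1gg_2)-\kappa(g)\|\le\|\kappa(g_1)\|+\|\kappa(g_2)\|
\end{equation}
for all $g,g_1,g_2\in G$ \cite[Lemma 2.3]{Ka}. For $Y\in\fa$ put $\mu(Y):=\min_{\alpha\in\Delta}\alpha(Y)$. The function $\mu$ is Lipschitz.

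For $z=m\exp Y\in MA$ write
\[
\log z:=Y,\qquad \theta(z):=e^{-\mu(Y)}.
\]
Then $\theta(zz')\le\theta(z)\theta(z')$. Suppose that $\theta(z)\le1$. Then $\kappa(z)=\log z$, and every positive root is at least $\mu(\log z)$ on $\log z$. Hence $\Ad(z)|_{\fn^-}$ and $\Ad(z^{-1})|_{\fn}$ have norm at most $\theta(z)$.

Give $N^-$ and $N$ the left-invariant Riemannian metrics defined by the inner product, and write $|\cdot|$ for the distance to the identity. This function is proper and subadditive. The preceding norm bound gives
\begin{equation}\label{contract}
|zuz^{-1}|\le\theta(z)|u|,\qquad |z^{-1}vz|\le\theta(z)|v|
\qquad(u\in N^-,\ v\in N,\ \theta(z)\le1).
\end{equation}

Multiplication $N^-\times MA\times N\to G$ is a diffeomorphism onto a Zariski open set $\cO$, the \emph{open Bruhat cell}. We write the decomposition of $g\in\cO$ as
\[
g=u_gz_gv_g.
\]

\subsection{Loxodromic and contracting elements}
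Let $\cF=G/P$ and $\cF^-=G/P^-$. Fix any metric $d$ on $\cF$ that is bi-Lipschitz equivalent to a Riemannian one. For $y\in\cF^-$, let $\cZ_y\subset\cF$ be the set of flags not transverse to $y$. Thus $\cZ_{gP^-}=g\cZ$, where $\cZ$ is the complement of the orbit $N^-P$ in $\cF$.

The map $Y\mapsto\exp(Y)P$ is a diffeomorphism from $\fn^-$ onto the dense open set $\cF\smallsetminus\cZ$. In this chart, $z\in MA$ acts as $\Ad(z)$. The map $Y\mapsto\exp(Y)P^-$, for $Y\in\fn$, is a similar chart on $\cF^-$.

An element $g$ is \emph{loxodromic} if $\mu\big(\lim_n\kappa(g^n)/n\big)>0$. By the Jordan decomposition, this means that $g$ is conjugate to some $z\in MA$ with $\theta(z)<1$. The charts show that $g$ then has a unique attracting fixed point $x_g^+\in\cF$, and that $g^{-1}$ has a unique attracting fixed point $x_g^-\in\cF^-$. The next definition is Definition 4.1 of \cite{S2}, which follows \cite{GW}.

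\begin{defn}\label{defcontracting}
A loxodromic element $g$ is \emph{$\epsilon$-contracting} if $d(x_g^+,\cZ_{x_g^-})\ge2\epsilon$ and if, on the set $\{x\in\cF:d(x,\cZ_{x_g^-})\ge\epsilon\}$, the map $g$ is $\epsilon$-Lipschitz and takes values in $\overline{B_\epsilon(x_g^+)}$.
\end{defn}

\subsection{The Zariski topology}
Since $G$ is connected, it is not a finite union of proper Zariski closed subsets. We use two further classical facts.
\begin{itemize}
\item[(Z1)] The Zariski closure of a subsemigroup of $G$ is a subgroup \cite[Lemma 6.15]{BQ}.
\item[(Z2)] Every Zariski dense subgroup of $G$ contains a loxodromic element. This is due to Benoist--Labourie \cite{BL} and Prasad \cite{Pr}; see also \cite[Theorem 6.36]{BQ}.
\end{itemize}

\section{A Semigroup of Uniformly Contracting Elements}\label{semigroup}

Since $\cO$ is a neighborhood of the identity, we can fix $0<r_0\le1/4$ with the following property. If $u\in N^-$ and $v\in N$ satisfy $|u|,|v|\le r_0$, then $vu\in\cO$ and
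\begin{equation}\label{swap}
|u_{vu}|\le\tfrac12,\qquad |v_{vu}|\le\tfrac12,\qquad\theta(z_{vu})\le2.
\end{equation}
From now on, $r$ always denotes a number in $(0,r_0]$.

\begin{defn}
For $g\in\cO$ let $\rho(g):=\max\{|u_g|,|v_g|\}+\theta(z_g)$, and let
\[
T_r:=\{g\in\cO:\rho(g)<r\}.
\]
\end{defn}

The set $T_r$ is open and does not contain the identity. By \eqref{cartan}, there is a constant $C_0$, independent of $r$, such that
\begin{equation}\label{kappaz}
\|\kappa(g)-\log z_g\|\le C_0\qquad(g\in T_r).
\end{equation}

\begin{lem}\label{product}
The set $T_r$ is a semigroup. Moreover, for $g,g'\in T_r$,
\[
\theta(z_{gg'})\le2\theta(z_g)\theta(z_{g'})\qquad\text{and}\qquad u_{gg'}\in u_gz_gUz_g^{-1},
\]
where $U:=\{u\in N^-:|u|\le1/2\}$.
\end{lem}

\begin{proof}
By \eqref{swap}, we can write $v_gu_{g'}=uzv$ with $|u|,|v|\le1/2$ and $\theta(z)\le2$. Then
\[
gg'=\big(u_g\cdot z_guz_g^{-1}\big)\,\big(z_gzz_{g'}\big)\,\big(z_{g'}^{-1}vz_{g'}\cdot v_{g'}\big),
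\]
and the three factors lie in $N^-$, $MA$ and $N$. So $gg'\in\cO$, and both displayed assertions of the lemma hold. Since $r\le1/4$, the first of them shows that $\theta(z_{gg'})\le\frac12\min\{\theta(z_g),\theta(z_{g'})\}$. Together with \eqref{contract}, this gives
\[
|u_{gg'}|+\theta(z_{gg'})\le|u_g|+\theta(z_g)<r,\qquad
|v_{gg'}|+\theta(z_{gg'})\le|v_{g'}|+\theta(z_{g'})<r.
\]
Hence $gg'\in T_r$.
\end{proof}

\begin{prop}\label{anosov}
Let $B\ge1$. If $r$ is small enough, then $\mu(\kappa(g_1\cdots g_k))\ge Bk$ for all $k\ge1$ and all $g_1,\dots,g_k\in T_r$. In particular, all elements of $T_r$ are then loxodromic.
\end{prop}

\begin{proof}
Put $g=g_1\cdots g_k$. By Lemma \ref{product} and induction, $g\in T_r$ and $\theta(z_g)\le(2r)^k$. By \eqref{kappaz}, there is a constant $C_1\ge0$, depending only on $G$, such that
\[
\mu(\kappa(g))\ge k\log\frac1{2r}-C_1.
\]
It suffices to take $\log\frac1{2r}\ge B+C_1$. For the last assertion, take all the $g_i$ equal.
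\end{proof}

\begin{prop}\label{contracting}
Let $0<\epsilon<\frac12d(P,\cZ)$. If $r$ is small enough, then all elements of $T_r$ are $\epsilon$-contracting.
\end{prop}

\begin{proof}
Let $g_n=u_nz_nv_n\in\cO$ be any sequence with $\rho(g_n)\to0$. It suffices to show that $g_n$ is $\epsilon$-contracting for large $n$. By Proposition \ref{anosov}, we may assume that each $g_n$ is loxodromic.

Let $C\subset\cF\smallsetminus\cZ$ be compact. As $u_n$ and $v_n$ tend to the identity, they are uniformly Lipschitz on $\cF$, and the sets $v_nC$ eventually lie in one compact subset of $\cF\smallsetminus\cZ$. In the chart $\fn^-$, which is bi-Lipschitz on compact sets, $z_n$ is a linear map of norm at most $\theta(z_n)\to0$. Therefore
\begin{equation}\label{shrink}
g_n|_C\to P\ \text{ uniformly}\qquad\text{and}\qquad\operatorname{Lip}(g_n|_C)\to0.
\end{equation}
Take for $C$ a small closed ball around $P$. The contraction principle then shows that $x_{g_n}^+\to P$. The same argument, applied to $g_n^{-1}=v_n^{-1}z_n^{-1}u_n^{-1}$ acting on $\cF^-$, shows that $x_{g_n}^-\to P^-$. So $x_{g_n}^-=c_nP^-$ with $c_n\to\mathrm{id}$, and $\cZ_{x_{g_n}^-}=c_n\cZ$ tends to $\cZ$ in the Hausdorff distance.

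For large $n$ we thus have $d(x_{g_n}^+,\cZ_{x_{g_n}^-})>2\epsilon$ and
\[
\{x:d(x,\cZ_{x_{g_n}^-})\ge\epsilon\}\subset\{x:d(x,\cZ)\ge\epsilon/2\}.
\]
Applying \eqref{shrink} to the compact set on the right gives the remaining conditions of Definition \ref{defcontracting}.
\end{proof}

\section{Covering the Group by Finitely Many Translates}\label{cover}

In this section and the next, $\Gamma<G$ is a Zariski dense discrete subgroup such that
\begin{equation}\label{normal}
\Gamma\text{ contains an element }h\in MA\text{ with }\theta(h)<1.
\end{equation}
By (Z2), this can always be arranged by a conjugation. For $g\in\cO$ and $j\ge0$, we have $h^jgh^j=(h^ju_gh^{-j})(h^jz_gh^j)(h^{-j}v_gh^j)$. So \eqref{contract} gives
\begin{equation}\label{sandwich}
\rho(h^jgh^j)\le\theta(h)^j\rho(g).
\end{equation}

\begin{prop}\label{syndetic}
For every $r$ there is a finite set $E\subset\Gamma$ such that $G=ET_rE$.
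\end{prop}

\begin{proof}
For each $g\in G$, the Zariski open sets $g\cO^{-1}$ and $\cO^{-1}g$ meet $\Gamma$. Hence $G=\Gamma\cO=\cO\Gamma$. As $\cO$ is open, each compact subset of $G$ is contained in $FD\cap DF$ for some finite set $F\subset\Gamma$ and some compact set $D\subset\cO$. We use this twice. Below, \emph{bounded} means confined to a compact set that does not depend on $g$.

Let $g=ka\ell$, with $k,\ell\in K$ and $a\in\exp\fa^+$. Note that $\theta(a)\le1$. First write
\[
\ell=u_1p_1f_1,
\]
with $u_1\in N^-$, $p_1\in P$ and $f_1\in\Gamma$ bounded. By \eqref{contract}, the element $k\,au_1a^{-1}$ is bounded. So we can also write
\[
k\,au_1a^{-1}=f_2u_2p_2,
\]
with $f_2\in\Gamma$, $u_2\in N^-$ and $p_2\in P$ bounded. Combining the two expressions,
\[
g=f_2\,u_2\,p_2\,a\,p_1\,f_1=f_2\cdot u_2\,a\,(a^{-1}p_2a)\,p_1\cdot f_1.
\]
Since $a$ commutes with $MA$, \eqref{contract} shows that $(a^{-1}p_2a)p_1$ is bounded in $P$. It therefore equals $zv$ with $z\in MA$ and $v\in N$ bounded. Thus $g=f_2g'f_1$, where $g'=u_2(az)v\in\cO$ and
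\[
\rho(g')\le\max\{|u_2|,|v|\}+\theta(z)
\]
is bounded. By \eqref{sandwich}, there is $j$, independent of $g$, such that $h^jg'h^j\in T_r$. Hence $g\in f_2h^{-j}\,T_r\,h^{-j}f_1$, and $f_1,f_2$ range over a finite set.
\end{proof}

\begin{cor}\label{large}
For every $r$, the semigroup $\Gamma\cap T_r$ has the following properties.
\begin{itemize}
\item[(a)] Its critical exponent is $\delta(\Gamma)$.
\item[(b)] It contains a finite set that generates a Zariski dense subgroup of $G$.
\end{itemize}
\end{cor}

\begin{proof}
Proposition \ref{syndetic} gives $\Gamma=E(\Gamma\cap T_r)E$. Put $c=2\max_{f\in E}\|\kappa(f)\|$. By \eqref{cartan},
\[
\#\{\gamma\in\Gamma:\|\kappa(\gamma)\|\le R\}\le(\#E)^2\,\#\{t\in\Gamma\cap T_r:\|\kappa(t)\|\le R+c\},
\]
which proves (a).

Finitely many translates of the Zariski closure of $\Gamma\cap T_r$ cover $G$, so $\Gamma\cap T_r$ is Zariski dense. The passage to a finite subset is standard, and we recall the argument. Replacing $h$ by a power, assume that $h\in T_r$. Consider the Zariski closures of the groups generated by finite subsets of $\Gamma\cap T_r$ that contain $h$. Choose one, $H$, of maximal dimension, and let $\fh$ be its Lie algebra. By maximality, adjoining an element $t\in\Gamma\cap T_r$ does not change $\fh$, so $\Ad(t)\fh=\fh$. By Zariski density, $\fh$ is an ideal.

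Since $H$ has finitely many components, some power $h^j$, $j\ge1$, lies in its identity component. This component acts trivially on $\fg/\fh$, so $(\Ad(h^j)-1)\fg\subset\fh$. But $\Ad(h^j)-1$ is invertible on $\fn$, and hence $\fn\subset\fh$. As $G$ has no compact factors, every simple ideal of $\fg$ meets $\fn$ nontrivially. Thus $\fh=\fg$ and $H=G$.
\end{proof}

\section{Shadows and Freeness}\label{shadows}

\begin{defn}
The \emph{shadow} of $g\in T_r$ is the compact set
\[
\cS(g):=u_gz_gUz_g^{-1}\subset N^-.
\]
A set $S\subset T_r$ is \emph{independent} if the sets $sT_r$, for $s\in S$, are pairwise disjoint.
\end{defn}

By Lemma \ref{product}, the $N^-$-component of any element of $sT_r$ lies in $\cS(s)$. So \emph{a subset of $T_r$ with pairwise disjoint shadows is independent}.

\begin{lem}\label{free}
Let $S\subset T_r$ be a finite independent subset of a discrete subgroup of $G$. Then $S$ freely generates a semigroup $\Omega$. If $m\ge1$ elements $s\in S$ satisfy $\|\kappa(s)\|\le R$, then $\delta(\Omega)\ge(\log m)/R$.
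\end{lem}

\begin{proof}
Suppose that $s_1\cdots s_k=s_1'\cdots s_l'$, with all letters in $S$ and $1\le k\le l$. Multiplying on the right by an element of $T_r$ shows that $s_1T_r$ meets $s_1'T_r$, so $s_1=s_1'$. Cancelling and repeating, we get $s_i=s_i'$ for all $i\le k$. Since $\mathrm{id}\notin T_r$, no letters can remain, and $k=l$.

The words of length $k$ in the $m$ given generators are therefore $m^k$ distinct elements. By \eqref{cartan}, they all satisfy $\|\kappa(\cdot)\|\le kR$.
\end{proof}

\begin{lem}\label{meet}
There is a compact set $L\subset G$ with the following property. If $g,g'\in T_r$ have intersecting shadows and $\|\log z_g-\log z_{g'}\|\le1$, then $g^{-1}g'\in L$.
\end{lem}

\begin{proof}
Choose $u,u'\in U$ with $u_gz_guz_g^{-1}=u_{g'}z_{g'}u'z_{g'}^{-1}$. Solving for $u_g^{-1}u_{g'}$ and substituting gives
\[
g^{-1}g'=v_g^{-1}z_g^{-1}\,(u_g^{-1}u_{g'})\,z_{g'}v_{g'}=v_g^{-1}\cdot u\cdot(z_g^{-1}z_{g'})\cdot(u')^{-1}\cdot v_{g'}.
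\]
Each of the five factors on the right lies in a fixed compact set.
\end{proof}

\begin{prop}\label{count}
Let $0<\delta<\delta(\Gamma)$. For every $r$, there are $R\ge1$ and a finite set $S_0\subset\Gamma\cap T_r$ with pairwise disjoint shadows such that
\[
\#S_0\ge e^{\delta R}+1\qquad\text{and}\qquad\|\kappa(s)\|\le R\ \text{ for all }s\in S_0.
\]
\end{prop}

\begin{proof}
Fix $\delta<\delta'<\delta(\Gamma)$. By Corollary \ref{large}(a), there are arbitrarily large $R\geq 1$ for which at least $e^{\delta'R}$ elements $t\in\Gamma\cap T_r$ satisfy $\|\kappa(t)\|\le R$. By \eqref{kappaz}, their vectors $\log z_t$ lie in the ball of radius $R+C_0$ in $\fa$. This ball is covered by at most $CR^{\dim\fa}$ sets of diameter $1$, with $C$ independent of $R$. Hence we can select a set $W$ of at least $e^{\delta'R}/(CR^{\dim\fa})$ of these elements whose vectors $\log z_t$ are within distance $1$ of each other.

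Let $S_0$ be a maximal subset of $W$ with pairwise disjoint shadows. The shadow of any element of $W$ meets the shadow of some element of $S_0$. So Lemma \ref{meet} gives $W\subset S_0\cdot(\Gamma\cap L)$. The set $\Gamma\cap L$ is finite because $\Gamma$ is discrete, and
\[
\#S_0\ge\frac{e^{\delta'R}}{CR^{\dim\fa}\,\#(\Gamma\cap L)}.
\]
For large $R$, the right-hand side exceeds $e^{\delta R}+1$.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to the case where \eqref{normal} holds. By (Z2), we have $\Gamma=c\Gamma'c^{-1}$ for some $c\in G$ and some $\Gamma'$ satisfying \eqref{normal}. An element $cgc^{-1}$ is $\epsilon$-contracting for $d$ exactly when $g$ is $\epsilon$-contracting for the metric $d'(x,y):=d(cx,cy)$. This metric is again bi-Lipschitz equivalent to a Riemannian one. By \eqref{cartan}, conjugation by $c$ preserves critical exponents and changes $\mu\circ\kappa$ by at most a constant $C$. Since $|g|_S\ge1$ on $\Omega$, the theorem for $(\Gamma',d',B+C)$ implies the theorem for $(\Gamma,d,B)$.

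So assume \eqref{normal}, and put $\epsilon_0:=\frac12d(P,\cZ)$. Given $\delta$, $\epsilon$ and $B$, fix $r$ small enough for both Proposition \ref{anosov} and Proposition \ref{contracting}. Let $R$ and $S_0$ be given by Proposition \ref{count}, and choose distinct elements $s_1,s_2\in S_0$. By Corollary \ref{large}(b), there are $t_1,\dots,t_q\in\Gamma\cap T_r$ that generate a Zariski dense subgroup. Put $t_0:=\mathrm{id}$ and define
\[
S:=\big(S_0\smallsetminus\{s_2\}\big)\cup\big\{s_2^{\,i+1}s_1t_i:0\le i\le q\big\}\subset\Gamma\cap T_r.
\]

We claim that $S$ is independent. The set $S_0$ is independent, and
\[
s_2^{\,i+1}s_1t_iT_r\subset s_2^{\,i+1}s_1T_r\subset s_2T_r.
\]
So it only remains to compare the new generators with each other. For $i<j$,
\[
s_2^{\,i+1}s_1T_r\cap s_2^{\,j+1}s_1T_r\subset s_2^{\,i+1}\big(s_1T_r\cap s_2T_r\big)=\emptyset,
\]
which proves the claim. By Lemma \ref{free}, $S$ freely generates a semigroup $\Omega\subset\Gamma\cap T_r$.

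Items (1) and (4) hold by Propositions \ref{contracting} and \ref{anosov}. Item (3) follows from Lemma \ref{free}, because $S_0\smallsetminus\{s_2\}$ has at least $e^{\delta R}$ elements, each with $\|\kappa(\cdot)\|\le R$. Finally, the group generated by $S$ contains $s_1$ and $s_2s_1$, hence $s_2$, and hence every $t_i$. By (Z1), this group lies in the Zariski closure of $\Omega$, which proves item (2).
\end{proof}

\begin{rem}\label{generate}
The semigroup $\Gamma\cap T_r$ generates $\Gamma$ as a group. Indeed, given $\gamma\in\Gamma$, choose $\gamma'\in\Gamma\cap\cO\cap\gamma^{-1}\cO$ by Zariski density. By \eqref{sandwich}, the elements $h^j$, $h^j\gamma'h^j$ and $h^j\gamma\gamma'h^j$ lie in $T_r$ for large $j$, and the group they generate contains $\gamma$. Enlarging the list $t_1,\dots,t_q$, we can therefore make the group generated by $S$ contain any given finite subset of $\Gamma$.
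\end{rem}

\section{Lower Semicontinuity of the Critical Exponent}\label{lscsection}

The only property of Chabauty convergence that we need is that every element of $\Gamma$ is a limit of elements $\gamma_n\in\Gamma_n$.

\begin{proof}[Proof of Theorem \ref{lsc}]
Conjugating all the groups by one element, assume that $\Gamma$ satisfies \eqref{normal}. Let $0<\delta<\delta(\Gamma)$, and take $R$ and $S_0$ from Proposition \ref{count} with $r=r_0$. Choose $R'>R$ with $\#S_0\ge e^{\delta R'}$. For each $s\in S_0$, choose elements $s^{(n)}\in\Gamma_n$ converging to $s$.

The set $T_r$ is open, and shadows are compact sets that vary continuously. Hence, for large $n$, the elements $s^{(n)}$ lie in $T_r$, have pairwise disjoint shadows, and satisfy $\|\kappa(s^{(n)})\|\le R'$. Lemma \ref{free} gives $\delta(\Gamma_n)\ge\delta$ for these $n$. Letting $\delta\to\delta(\Gamma)$ completes the proof.
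\end{proof}

\end{document}
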